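\documentclass[reqno, 12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb, times, cite}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ve}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Correlations between class numbers]{An elementary approach to
correlations between class numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kumaraswamy's asymptotic formula for the
correlation of the class numbers $h(-n)$ and $h(-n-l)$, uniformly in $l$
and with a smaller error term. In place of the circle method we use only
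Dirichlet's class number formula and the P\'olya--Vinogradov inequality.
\end{abstract}

\maketitle

\section{Introduction}
If an arithmetic function is well approximated by periodic functions, then
its correlations ought to be given by a product of local averages. In this
note we make this precise for the class number $h(-n)$ of the imaginary
quadratic field of discriminant $-n$. For a real number $X \geq 1$ and an
integer $l \geq 0$, put
\begin{equation*}
D(X,l) = \sideset{}{^\flat}\sum_{1 \leq n \leq X} h(-n)h(-n-l).
\end{equation*}
The symbol $\flat$ means that each of $-n$ and $-n-l$ is required to be a
fundamental discriminant outside the class $1 \pmod 8$. Kumaraswamy
\cite[Theorem 1.1]{K} found an asymptotic formula for this sum, and we prove
it in the following sharper form.

\begin{theorem}\label{thm}
Let $Y = X+l$ and $\Delta = \min(1, Y^{1/2}/X)$. Let
$\widehat{\sigma}(l) = \prod_{p \leq \infty}\sigma_p(l)$ be the product of
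local densities from \cite{K}, recalled in \S\ref{sec:densities}. For every
$\ve > 0$,
\begin{equation*}
D(X,l) = \frac{\widehat{\sigma}(l)}{576}X^{\frac32}Y^{\frac12}
+ O_\ve\left(X^{\frac32}Y^{\frac12+\ve}\Delta^{\frac14}\right).
\end{equation*}
If $l \equiv 2 \pmod 4$, then $\sigma_2(l) = \widehat{\sigma}(l) = 0$. For
all other $l$ we have $1 \ll \widehat{\sigma}(l) \ll 1$, with absolute
implied constants.
\end{theorem}

\begin{remark}
The error term in \cite{K} is
$O_\ve(X^{\frac32-\frac1{30}}Y^{\frac12+\frac{3+\delta}{180}+\ve})$, where
$\delta = 1$ if $l = 0$ and $\delta = 0$ otherwise. Since
$\Delta^{1/4} \leq \Delta^{1/30} \leq X^{-1/30}Y^{3/180}$,
Theorem~\ref{thm} contains that result for all $X$ and $l$. Both formulae
save a power when $l \leq X^{2-\ve}$. In Remark~\ref{rem:ext} we extend the
range to $l \leq X^{3-\ve}$ and remove the condition modulo $8$.
\end{remark}

The proof in \cite{K} expresses $h(-n)$ through sums of three squares, and
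then counts points on a quadric in six variables by the $\delta$-method.
That method also gives results on non-split sums and on general quadratic
forms, which we do not consider. Walker \cite{Wa} has treated the analogous
sum of Hurwitz class numbers, over all $n \leq X$, by the spectral theory of
automorphic forms. His error term $O_\ve(X^{5/3+\ve} + X^{1+\ve}l)$ is
smaller than ours for small $l \geq 1$, and is non-trivial for
$l \leq X^{1-2\ve}$.

Our argument is closer to the classical work on moments of class numbers by
Barban \cite{B}, Wolke \cite{Wo} and Jutila \cite{J}, where one truncates the
series for $L(1,\chi)$ and averages term by term. Zubrilina \cite[\S3]{Z}
carries this out for class numbers in short intervals. We detect square-free
numbers by a truncated M\"obius sum, as in Carlitz \cite{C} and in \cite{K}.
For related averages of class numbers, main terms have been obtained as
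products of local means by Peter \cite{P} and by David, Koukoulopoulos and
Smith \cite{DKS}.

What keeps the proof short is the treatment of the shift in
Lemma~\ref{lem:char}. If $a$ and $b$ are coprime, the Chinese remainder
theorem turns $\leg{-n}{a}\leg{-n-l}{b}$ into a single Jacobi symbol
$\leg{n_0-n}{ab}$, and the P\'olya--Vinogradov inequality is indifferent to
the value of $n_0$. Common factors of $a$ and $b$, and the conditions coming
from the sieve, involve only the square-full part of the modulus. Square-full
numbers are so sparse that this part can be estimated trivially.

\subsection*{Notation}
The letters $a,b,d,e$ always denote \emph{odd} positive integers. We write
$M(g) = \lim_{N\to\infty} N^{-1}\sum_{n \leq N} g(n)$ for the mean of a
periodic function $g$. Implied constants depend at most on $\ve$, a small
positive number whose value may change from line to line. We use the divisor
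bound $\tau(q) \ll q^\ve$, and the fact that there are $O(Z^{1/2})$
square-full integers up to $Z$ (each has the form $i^2j^3$). The integer $1$
counts as square-full.

\section{The main proposition}
Define
\begin{equation*}
f_2(n) = \begin{cases} 2/3 & \text{if $n \equiv 3 \pmod 8$,}\\
1 & \text{if $n \equiv 4, 8 \pmod{16}$,}\\
0 & \text{otherwise,}\end{cases}
\end{equation*}
and for $n \geq 1$ let
\begin{equation*}
f(n) = f_2(n)S(n)L(n), \qquad S(n) = \sum_{d^2 \mid n}\mu(d), \qquad
L(n) = \sum_{a}\frac1a\leg{-n}{a}.
\end{equation*}
We shall see in \S\ref{sec:thm} that $f(n)$ is the normalised class number,
with the condition $\flat$ built in. Its local factor at an odd prime $p$ is
\begin{equation*}
f_p(n) = \mathbf{1}_{p^2 \nmid n}\left(1-\frac1p\leg{-n}{p}\right)^{-1},
\end{equation*}
which has period $p^2$. For every prime $p$, let $c_p(l)$ be the mean of the
function $n \mapsto f_p(n)f_p(n+l)$.

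\begin{proposition}\label{prop}
The product $c(l) = \prod_p c_p(l)$ converges, and for $0 \leq x \leq X$,
\begin{equation*}
\sum_{n \leq x} f(n)f(n+l) = c(l)x + O\left(XY^\ve\Delta^{\frac14}\right).
\end{equation*}
\end{proposition}

The only tool in the proof is the P\'olya--Vinogradov inequality
\cite[Chapter 23]{D}: for any non-principal character $\chi$ modulo $q$ and
any interval $I$,
\begin{equation}\label{eq:pv}
\sum_{m \in I}\chi(m) \ll q^{\frac12}\log q.
\end{equation}

\subsection{Truncation}
Let $1 \leq R \leq Y^{1/2}$. Write $\widetilde{S}$ for the part of $S$ with
$d \leq R$, write $\widetilde{L}$ for the part of $L$ with
$a \leq RY^{1/2}$, and put $\widetilde{f} = f_2\widetilde{S}\widetilde{L}$.

\begin{lemma}\label{lem:trunc}
For $0 \leq x \leq X$,
\begin{equation*}
\sum_{n \leq x} f(n)f(n+l) = \sum_{n \leq x}\widetilde{f}(n)\widetilde{f}(n+l)
+ O\left(Y^\ve\big(X/R + Y^{\frac12}\big)\right).
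\end{equation*}
\end{lemma}

\begin{proof}
Let $1 \leq m \leq Y$. The function $a \mapsto \leg{-m}{a}$, extended by zero
to even integers, is the Kronecker symbol $\leg{-4m}{\cdot}$, a non-principal
character modulo $4m$. By \eqref{eq:pv} and partial summation,
$L(m) - \widetilde{L}(m) \ll Y^\ve/R$. Trivially $S(m)$, $\widetilde{S}(m)$
and $\widetilde{L}(m)$ are $O(Y^\ve)$. Hence $f(m)$ and $\widetilde{f}(m)$
are $O(Y^\ve)$, and
\begin{equation*}
f(m) - \widetilde{f}(m) \ll
Y^\ve\left(R^{-1} + \#\{d > R : d^2 \mid m\}\right).
\end{equation*}
Now sum over $m$ in $(0,x]$ or in $(l,l+x]$. In either case the number of
pairs $(m,d)$ with $d > R$ and $d^2 \mid m$ is at most
\begin{equation}\label{eq:pairs}
\sum_{R < d \leq Y^{1/2}}\left(\frac{X}{d^2}+1\right) \ll X/R + Y^{\frac12},
\end{equation}
and the lemma follows.
\end{proof}

\subsection{Analysis of the character sum}
For a quadruple $\bs{a} = (a,b,d,e)$ put $q(\bs{a}) = ab[d,e]^2$, where
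$[d,e]$ is the least common multiple, and
\begin{equation*}
g_{\bs{a}}(n) = \frac{\mu(d)\mu(e)}{ab}f_2(n)f_2(n+l)\,
\mathbf{1}_{d^2 \mid n}\mathbf{1}_{e^2 \mid n+l}\leg{-n}{a}\leg{-n-l}{b}.
\end{equation*}
If $\mathcal{B}$ is the set of quadruples with $a,b \leq RY^{1/2}$ and
$d,e \leq R$, then
\begin{equation}\label{eq:expand}
\widetilde{f}(n)\widetilde{f}(n+l) = \sum_{\bs{a} \in \mathcal{B}} g_{\bs{a}}(n).
\end{equation}

\begin{lemma}\label{lem:char}
Write $q(\bs{a}) = uv$, where $u$ is square-free, $v$ is square-full and
$(u,v) = 1$. Then for all $x \geq 0$,
\begin{equation*}
\sum_{n \leq x} g_{\bs{a}}(n) = M(g_{\bs{a}})x
+ O\left(u^{-\frac12}\log 2u\right).
\end{equation*}
If $u > 1$ then $M(g_{\bs{a}}) = 0$, and if $u = 1$ then
$|M(g_{\bs{a}})| \leq 1/q(\bs{a})$.
\end{lemma}

\begin{proof}
A prime factor of $u$ divides $ab$ exactly once and does not divide $de$. We
can therefore write $a = a_1a_2$ and $b = b_1b_2$, with $u = a_1b_1$ and
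$v = a_2b_2[d,e]^2$. Choose $n_0$ with $n_0 \equiv 0 \pmod{a_1}$ and
$n_0 \equiv -l \pmod{b_1}$. Then
\begin{equation*}
g_{\bs{a}}(n) = \leg{n_0-n}{u}G(n),
\end{equation*}
where $G$ is defined like $g_{\bs{a}}$, but with $a_2$ and $b_2$ in the two
Jacobi symbols. The function $G$ has period $16v$, is bounded by $1/(ab)$,
and is supported on at most one class modulo $[d,e]^2$. Thus
\begin{equation}\label{eq:mass}
\sum_{r \bmod 16v}|G(r)| \leq \frac{16v}{ab[d,e]^2} = \frac{16}{u}.
\end{equation}

Split the sum over $n \leq x$ into the progressions $n = r + 16vm$. If
$u = 1$, each progression has $x/(16v) + O(1)$ terms, and the assertions
follow from \eqref{eq:mass}. Suppose that $u > 1$. Since $(16v,u) = 1$, on
each progression we have $\leg{n_0-n}{u} = \leg{-16v}{u}\leg{m+m_r}{u}$ for
some integer $m_r$. As $u$ is odd and square-free, $\leg{\cdot}{u}$ is a
non-principal character modulo $u$. By \eqref{eq:pv} and \eqref{eq:mass} the
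whole sum is $O(u^{-1/2}\log u)$, and in particular $M(g_{\bs{a}}) = 0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop}}

\subsubsection{The leading constant}
At most $\tau(q)^4 \ll q^\ve$ quadruples satisfy $q(\bs{a}) = q$. So for
$Z \geq 1$, Lemma~\ref{lem:char} gives
\begin{equation}\label{eq:tail}
\sum_{q(\bs{a}) \geq Z}|M(g_{\bs{a}})| \ll
\sum_{\substack{v \geq Z\\ v \text{ square-full}}} v^{-1+\ve}
\ll Z^{-\frac12+\ve}.
\end{equation}
In particular $\sum_{\bs{a}} M(g_{\bs{a}})$ converges absolutely and is
$O(1)$. For fixed $z \geq 2$, multiplying out the local factors gives
\begin{equation*}
\prod_{p \leq z} f_p(n)f_p(n+l) =
\sum_{\substack{\bs{a}\\ p \mid q(\bs{a}) \Rightarrow p \leq z}} g_{\bs{a}}(n).
\end{equation*}
This series converges uniformly in $n$, so we may take means term by term.
By the Chinese remainder theorem the left side has mean
$\prod_{p \leq z}c_p(l)$. Letting $z \to \infty$, we obtain
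\begin{equation}\label{eq:c}
c(l) = \sum_{\bs{a}} M(g_{\bs{a}}) \ll 1.
\end{equation}

\subsubsection{The error terms}
If $Y > X^2$, then $\Delta = 1$, and the proposition follows from
\eqref{eq:c} and the bound $f(m) \ll Y^\ve$ for $m \leq Y$. Otherwise take
$R = \Delta^{-1/4} = X^{1/4}Y^{-1/8}$, so that $1 \leq R \leq Y^{1/2}$.

Sum \eqref{eq:expand} over $n \leq x$ and apply Lemma~\ref{lem:char}. A
quadruple outside $\mathcal{B}$ has $q(\bs{a}) > R^2$. Hence, by
\eqref{eq:tail} and \eqref{eq:c}, the main terms add up to
$c(l)x + O(Y^\ve X/R)$. A quadruple in $\mathcal{B}$ has $q(\bs{a}) \leq Q$,
where $Q = R^6Y$, so the error terms add up to
\begin{equation*}
\ll Q^\ve\sum_{u \leq Q}u^{-\frac12}
\sum_{\substack{v \leq Q/u\\ v \text{ square-full}}} 1
\ll Q^{\frac12+\ve}\sum_{u \leq Q}\frac1u \ll R^3Y^{\frac12+\ve}.
\end{equation*}
Together with Lemma~\ref{lem:trunc}, this shows that
\begin{equation}\label{eq:final}
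\sum_{n \leq x}f(n)f(n+l) = c(l)x
+ O\left(Y^\ve\big(X/R + R^3Y^{\frac12}\big)\right).
\end{equation}
Both $X/R$ and $R^3Y^{1/2}$ are equal to $X\Delta^{1/4}$, as required. \qed

\section{Proof of the main theorem}\label{sec:thm}

\subsection{Reduction to the main proposition}
The integer $-n < 0$ is a fundamental discriminant outside the class
$1 \pmod 8$ precisely when $f_2(n) \neq 0$ and $S(n) = 1$. For all other
$n \geq 1$ we have $f(n) = 0$. Dirichlet's class number formula
\cite[Chapter 6]{D} states that, for a fundamental discriminant $-n < -4$,
\begin{equation*}
h(-n) = \frac{\sqrt n}{\pi}\sum_{m=1}^\infty\frac1m\leg{-n}{m}
= \frac{\sqrt n}{\pi}\left(1-\frac12\leg{-n}{2}\right)^{-1}L(n).
\end{equation*}
If $-n \not\equiv 1 \pmod 8$, the right side is $\sqrt n f(n)/\pi$. The terms
with $n \leq 4$ contribute $O(Y^{1/2+\ve})$, and so
\begin{equation*}
D(X,l) = \frac1{\pi^2}\sum_{n \leq X}\sqrt{n(n+l)}\,f(n)f(n+l)
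+ O\big(Y^{\frac12+\ve}\big).
\end{equation*}
The weight $\sqrt{t(t+l)}$ increases from $0$ to $(XY)^{1/2}$ on $[0,X]$.
Proposition~\ref{prop} and partial summation now give
\begin{equation}\label{eq:asymp}
D(X,l) = \frac{c(l)}{\pi^2}\int_0^X\sqrt{t(t+l)}\,dt
+ O\left(X^{\frac32}Y^{\frac12+\ve}\Delta^{\frac14}\right).
\end{equation}
This is the asymptotic formula. It remains to decide when its main term
vanishes, and to write that term in the notation of \cite{K}.

\subsection{The size of the constant}\label{sec:size}
Let $p$ be odd. Then $f_p(n) \geq 3/4$ unless $p^2 \mid n$, so
$c_p(l) \geq (3/4)^2(1-2/p^2) \geq 7/16$. Moreover $f_p(n)f_p(n+l)$ is
bounded, and outside at most two classes modulo $p^2$ it equals
\begin{equation*}
1 + \frac1p\leg{-n}{p} + \frac1p\leg{-n-l}{p} + O(p^{-2}).
\end{equation*}
Both symbols have mean zero, so $c_p(l) = 1+O(p^{-2})$. It follows that
$\prod_{p > 2}c_p(l) \asymp 1$, uniformly in $l$.

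The support of $f_2$ consists of the classes $3,4,8,11$ modulo $16$, whose
differences are $0, \pm1, \pm3, \pm4, \pm5, \pm7$ and $8$. Hence
$c_2(l) = 0$ if $l \equiv 2 \pmod 4$, and $c(l) \asymp 1$ otherwise.

\subsection{The local densities}\label{sec:densities}
Let $F(\bs{x}) = x_1^2+x_2^2+x_3^2$. Let $\mathcal{R}_1$ be the set of
integers congruent to $3 \pmod 8$, and $\mathcal{R}_4$ the set of those
congruent to $1$ or $2 \pmod 4$. Put
\begin{align*}
N_{p^k}(n) &= \#\{\bs{x} \bmod p^k : F(\bs{x}) \equiv n \bmod p^k,\
p^2 \nmid F(\bs{x})\} \qquad (p > 2),\\
N_{2^k}(n) &= \sum_{s \in \{1,4\}}\frac1s\,\#\{\bs{x} \bmod 2^k :
sF(\bs{x}) \equiv n \bmod 2^k,\ F(\bs{x}) \in \mathcal{R}_s\}.
\end{align*}
The $p$-adic densities in \cite[\S3.2]{K} count pairs of such vectors whose
values differ by $l$. That is,
\begin{equation*}
\sigma_p(l) = \lim_{k \to \infty}p^{-5k}\sum_{n \bmod p^k}
N_{p^k}(n)N_{p^k}(n+l).
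\end{equation*}
The real density, which also depends on $X$, is
\begin{equation*}
\sigma_\infty(l) = \lim_{\kappa \to 0}\frac1{2\kappa}
\vol\left\{(\bs{x},\bs{y}) :
\left|F(\bs{x}) - \frac{XF(\bs{y})+l}{Y}\right| \leq \kappa\right\},
\end{equation*}
where $\bs{x}$ and $\bs{y}$ run over the unit ball in
$\mathbf{R}^3$.\footnote{We follow the numbering of the arXiv version of
\cite{K}, which has two slips at this point. The $2$-adic conditions in its
Lemma 3.3 omit the minus signs present in its equation (3.3); we have kept
those signs. Also, the evaluation of $\sigma_\infty(l)$ in its Remark 3.4
should be multiplied by $3/2$.}

Let $k \geq 4$, and suppose first that $p$ is odd. The congruence
$F(\bs{x}) \equiv n \pmod p$ has $p^2 + p\leg{-n}{p}$ non-zero solutions if
$p \nmid n$, and $p^2-1$ if $p \mid n$. When $p^2 \nmid n$, each of them has
$p^{2k-2}$ lifts to a solution modulo $p^k$ by Hensel's lemma, and the zero
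vector has none. Thus $N_{p^k}(n) = (1-p^{-2})p^{2k}f_p(n)$ for all $n$, and
\begin{equation*}
\sigma_p(l) = (1-p^{-2})^2c_p(l).
\end{equation*}

Next, $F(\bs{x}) \equiv m \pmod 8$ has $64$ solutions if
$m \in \mathcal{R}_1$, and $96$ if $m \in \mathcal{R}_4$. All of them have an
odd coordinate, so the numbers of solutions modulo $2^k$ are $2^{2k}$ and
$\frac32 2^{2k}$ respectively. The congruence $4m \equiv n \pmod{2^k}$ has
four solutions $m \in \mathcal{R}_4$ modulo $2^k$ if
$n \equiv 4,8 \pmod{16}$, and none otherwise. Thus
$N_{2^k}(n) = \frac32 2^{2k}f_2(n)$, and
\begin{equation*}
\sigma_2(l) = \tfrac94c_2(l).
\end{equation*}

Finally, $F$ sends Lebesgue measure on $\mathbf{R}^3$ to $2\pi\sqrt t\,dt$,
so
\begin{equation*}
\sigma_\infty(l) = 4\pi^2\int_0^1\sqrt{\frac{t(Xt+l)}{Y}}\,dt
= \frac{4\pi^2}{X^{3/2}Y^{1/2}}\int_0^X\sqrt{t(t+l)}\,dt.
\end{equation*}
Since $t \leq (Xt+l)/Y \leq 1$ on $[0,1]$, we have
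$\sigma_\infty(l) \asymp 1$.

Now $\prod_{p > 2}(1-p^{-2}) = 8/\pi^2$ and
$4\pi^2\cdot\frac94\cdot(8/\pi^2)^2 = 576/\pi^2$. Therefore
\begin{equation*}
\frac{\widehat{\sigma}(l)}{576}X^{\frac32}Y^{\frac12}
= \frac{c(l)}{\pi^2}\int_0^X\sqrt{t(t+l)}\,dt,
\end{equation*}
and Theorem~\ref{thm} follows from \eqref{eq:asymp} and \S\ref{sec:size}.
\qed

\begin{remark}\label{rem:ext}
The argument gives a little more.

(i) To admit discriminants congruent to $1 \pmod 8$, set $f_2(n) = 2$ for
$n \equiv 7 \pmod 8$. This affects the estimates of \S2 only by constant
factors, so \eqref{eq:asymp} holds for the enlarged sum, with the new value
of $c_2(l)$.

(ii) The factor $\Delta^{1/4}$ may be replaced by $\min(1,Y/X^3)^{1/16}$. As
before, this is trivial for $Y > X^3$. For $Y \leq X^3$ take
$R = (X^3/Y)^{1/16} \leq X^{1/8}$, and make two changes.

First, use \eqref{eq:pairs} only for $d \leq Y^{1/3}$. If $m = jd^2 \leq Y$
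with $d > Y^{1/3}$, then $j < Y^{1/3}$. For each $j$ these numbers $jd^2$ are
at least $jR$ apart, so at most $1+X/(jR)$ of them lie in an interval of
length $X$. The error in Lemma~\ref{lem:trunc} is therefore
$O(Y^\ve(X/R+Y^{1/3}))$.

Second, since $n \leq X$, the series $L(n)$ can be cut at $a \leq RX^{1/2}$
with the same error. Quadruples outside the new $\mathcal{B}$ still have
$q(\bs{a}) > R^2$, and we may now take $Q = R^6(XY)^{1/2}$. The error in
\eqref{eq:final} becomes
\begin{equation*}
\ll Y^\ve\left(X/R + Y^{\frac13} + R^3(XY)^{\frac14}\right)
\ll XY^\ve(Y/X^3)^{\frac1{16}}.
\end{equation*}
\end{remark}

\end{document}
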